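\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Sh}{\mathcal{S}}

\begin{document}

\title[Self-Consistent Motions in a Time Machine]{Self-Consistent Motions for Every Initial Trajectory of a Billiard Ball in a Wormhole Time Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of Echeverria, Klinkhammer and Thorne, in which an elastic ball can pass through a wormhole into the past and strike its younger self. They asked in 1991 whether some initial trajectory has no self-consistent continuation. We prove that there is no such trajectory. For any radius and separation of the mouths, and for every sufficiently small ball, each initial trajectory has a continuation with at most one self-collision. Its speed, direction and impact parameter are arbitrary.

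The collision is found by a degree argument. Further collisions are excluded using a convex function on space and an explicit time function.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove that the grandfather paradox does not occur for a small elastic ball in the wormhole spacetime of \cite{EKT91}. The ball may meet older and younger copies of itself, so its equation of motion has both advanced and retarded arguments. It cannot be integrated forward in time.

We solve instead for a whole world line with one self-collision. There are three difficulties. The required impulse need not be small, so we cannot just perturb the free motion. The motion is discontinuous at trajectories that graze a mouth. Finally, a collision that removes one inconsistency could create another one later.

The main tool is the length $s(x)$ of the shortest loop from a point $x$ through the wormhole back to $x$. This function is convex along free motions. It also yields a function on spacetime that increases along every world line whose speed is less than $s$. For most initial trajectories, we place the collision so early that the incoming and outgoing parts of the world line stay essentially in the region where $s$ exceeds the speed. There they cannot meet. One family of grazing trajectories needs a different collision, which takes place between the mouths.

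\subsection{Background on Self-Consistency}

A traversable wormhole can be turned into a time machine \cite{MTY88}. Novikov's principle of self-consistency \cite{FMN90, Nov92} admits only those local solutions of the laws of physics that extend to global ones. The basic question is whether this principle forbids some initial data.

The standard test is Polchinski's paradox, see \cite{FMN90}. A ball is aimed so that it enters one mouth, leaves the other one earlier, and knocks its younger self away. Echeverria, Klinkhammer and Thorne \cite{EKT91} called such initial trajectories \emph{dangerous}, and defined the \emph{multiplicity} of an initial trajectory as the number of its self-consistent continuations. They searched for trajectories of multiplicity zero and found none, but did not exclude them.

\subsection{Related Results in the Literature}

The closest result is in \cite{EKT91}. By perturbation theory and numerical computation, that paper finds continuations for a wide class of dangerous trajectories. The class includes those nearly coplanar with the line of centers, when the ball is much smaller than the mouths and the mouths are much smaller than their separation. Inelastic collisions are studied in \cite{MN93}. The papers \cite{CFM95, CN96, MN96} treat both the ball and the mouths as points.

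Dolansk\'y and Krtou\v{s} \cite{DK10} replace the mouths by two half-planes, so that space is a flat cone and the equations can be solved explicitly. They obtain continuations for all standard initial data when the cone angle lies between $\pi/2$ and $\pi$, so that a free path crosses itself only once. They also note that for smaller angles the solution close to the free motion can disappear. With spherical mouths all angles occur, a free path can cross itself any number of times, and there are grazing and trapped trajectories.

Existence does depend on the interaction. See \cite{RS94, Kra97} for a discussion of unequal bodies, and \cite{Kra02} for local laws designed so that some data have no solution. The idea of obtaining consistency from continuity goes back to \cite{WF49}. Its limitations are discussed in \cite{Mau90}, and the hope of applying a fixed point theorem to billiard balls is raised in \cite{AM00}. We know of no earlier existence theorem for all initial trajectories in the model of \cite{EKT91}.

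\subsection{Organization of the Paper}

Section~\ref{sec:form} describes the model, and Section~\ref{sec:eq} derives the equations for one collision. The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:proof} develops the tools, divides the proof into three cases and settles the main one. The other two are settled in Sections~\ref{sec:fast} and~\ref{sec:crit}. Appendix~\ref{app} contains two lemmas on the geometry at the mouths.

\section{Formulation of the Problem}\label{sec:form}

Write points of $\R^3$ as $x=(z,y)\in\R\times\R^2$. Let $e_z=(1,0)$ and $\sigma(z,y)=(-z,y)$. Fix $0<b<a$, let $B_\pm$ be the closed balls of radius $b$ centered at $\pm ae_z$, and put
\[
\Omega=\R^3\setminus(B_+\cup B_-),\qquad \ell=2(a-b).
\]
Spacetime is $\overline\Omega\times\R$, with $(p,t)$ identified with $(\sigma p,t-1)$ for $p\in\partial B_+$. We have taken the time shift as the unit of time. As in \cite{EKT91}, the mechanics is nonrelativistic.

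Let $\Sigma$ be $\overline\Omega$ with $p$ and $\sigma p$ identified. Using the signed distance $u$ to the mouth as a coordinate, $\Sigma$ is a smooth oriented manifold. Its metric near the mouth is the Lipschitz metric
\begin{equation}\label{metric}
du^2+(b+|u|)^2g_{S^2}.
\end{equation}
We work on the covering space
\[
\tS=(\overline\Omega\times\Z)/\sim,\qquad (p,j)\sim(\sigma p,j+1)\quad\text{for }p\in\partial B_+ .
\]
We call $\overline\Omega\times\{j\}$ the sheet $j$. The distance in $\tS$ is $d$, and $g(x,j)=(x,j+1)$. Functions and subsets of $\Sigma$ are lifted to $\tS$ without change of notation.

The history of the center of the ball is a path $X\colon\R\to\tS$, parameterized by the time $\tau$ on its own clock. If $X(\tau)=(x,j)$, the ball is at $x$ at the external time $t=\tau-j$.

For $p\in\partial B_+$, let $\nu=(p-ae_z)/b$ and $R_pw=w-2(w\cdot\nu)\nu$. A \emph{free path} moves uniformly along straight \emph{legs} in $\overline\Omega$. If it enters $B_+$ at $p$ with velocity $w$, it continues from $\sigma p$, on the next sheet, with velocity $\sigma R_pw$. Entering $B_-$ is the reverse process. These are the traversal rules of \cite{EKT91}. They make free paths $C^1$ curves in $\tS$ with Lipschitz velocity. A free path tangent to a mouth may either pass by or traverse it. Our result holds under either convention.

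Consecutive traversals are separated by a length at least $\ell$. A leg cannot begin and end on the same sphere, so all the traversals of a free path enter the same ball.

Let $r$ be the radius of the moving ball. For $\tau\in\R$ and an integer $k\ge1$, set
\[
P=X(\tau),\qquad Q=g^{-k}X(\tau+k).
\]
The pair $(\tau,k)$ is a \emph{contact} if $d(P,Q)\le 2r$, and an \emph{overlap} if $d(P,Q)<2r$. Away from the mouths, this says that two copies of the ball, present at the same external time, touch or penetrate each other.

For small $r$, the function $d$ is $C^1$ near $\{d=2r\}$, by Lemma~\ref{lem:dist}. Its gradients $\eta_1=\nabla_Pd$ and $\eta_2=\nabla_Qd$ are unit vectors. An elastic frictionless collision changes the velocities $w_1,w_2$ at $P,Q$ by
\begin{equation}\label{elastic}
w_i\mapsto w_i+\lambda\eta_i,\qquad \lambda=-(w_1\cdot\eta_1+w_2\cdot\eta_2)\ge0 .
\end{equation}
Away from the mouths, $\eta_1=-\eta_2=(P-Q)/2r$, and this is the usual law.

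\begin{definition}\label{def:sol}
A \emph{self-consistent solution} is a continuous path $X\colon\R\to\tS$, free except at finitely many times, such that:
\begin{enumerate}
\item[(D1)] There is no overlap.
\item[(D2)] The exceptional times split into pairs $\tau,\tau+k$, where $(\tau,k)$ is a contact at which the velocities change by \eqref{elastic}.
\item[(D3)] The external time tends to $+\infty$ as $\tau\to+\infty$.
\end{enumerate}
It has the \emph{initial trajectory} $x_0+\tau w_0$, where $w_0\neq0$, if $X(\tau)=(x_0+\tau w_0,0)$ for all sufficiently negative $\tau$.
\end{definition}

Condition (D3) ensures that, at sufficiently early external times, the prescribed ball is the only one present. A ball at rest stays at rest without contacts, so nothing is lost by taking $w_0\ne0$.

Every initial trajectory extends to a free path $\ga$. We call $\ga$ \emph{dangerous} if it violates (D1) or (D3).

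\section{Equations for One Collision}\label{sec:eq}

A \emph{connection} from $P$ to $Q$ is a free path $[0,1]\to\tS$ from $P$ to $gQ$ which is transversal to the mouths wherever it meets them. We denote its initial velocity by $v_1\in T_P\tS$, and its final velocity, moved by $g^{-1}$, by $v_2\in T_Q\tS$. Note that $|v_1|=|v_2|$.

Given a free path $\ga$ and a time $\tau$, put $P=\ga(\tau)$ and $v_0=\dot\ga(\tau)$. We look for $\tau$, a number $\lambda$, and a connection from $P$ to some $Q$ such that
\begin{equation}\label{coll}
d(P,Q)=2r,\qquad v_1-v_0=\lambda\eta_1,\qquad \lambda\ge0,\qquad \Psi=0,
\end{equation}
where
\[
\Psi=-(v_1\cdot\eta_1+v_2\cdot\eta_2).
\]
Equations of this kind appear in \cite{EKT91, CFM95}.

A solution of \eqref{coll} gives a path $X$. It follows $\ga$ until time $\tau$ and the connection until time $\tau+1$. It then continues along any free path with initial velocity $v_3=v_2+\lambda\eta_2$. From \eqref{coll} we get $\lambda=-(v_0\cdot\eta_1+v_2\cdot\eta_2)$ and $|v_3|=|v_0|$. Hence $X$ satisfies (D2), and it remains to check (D1) and (D3).

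When the segment $[P,Q]$ lies in $\Omega$, the first two equations in \eqref{coll} give
\begin{equation}\label{flat}
v_3=v_0+v_2-v_1,\qquad \lambda\Psi=(v_2-v_1)\cdot(v_1-v_0).
\end{equation}

\section{Main Result}\label{sec:main}

\subsection{Main Theorem}

\begin{theorem}[Self-Consistency]\label{thm}
For every $0<b<a$ there is $r_0>0$ such that, if $0<r<r_0$, every initial trajectory has a self-consistent solution.

More precisely, if the free path $\ga$ extending it is dangerous, there is a self-consistent solution of the form described in Section~\ref{sec:eq}. It has exactly one contact, and it escapes to infinity with the initial speed.
\end{theorem}

\subsection{Some Comments on Theorem \ref{thm}}

\begin{remark}
The number $r_0$ is independent of the initial trajectory, including its speed. By scaling, $r_0/a$ depends only on $b/a$. We obtain it by compactness and do not estimate it. The ball is also assumed small in \cite{EKT91}, but we do not need $b\ll a$.
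\end{remark}

\begin{remark}
Our solutions consist of a single world line. No additional ball on a closed world line, as in \cite{LN92}, is used. We make no claim of uniqueness, which is known to fail \cite{EKT91}.
\end{remark}

\begin{remark}
A statement about all initial trajectories needs a rule for contacts that occur while a ball straddles a mouth. We have used the intrinsic distance, so that \eqref{elastic} is specular reflection in the configuration space of two copies.
\end{remark}

\section{Proofs}\label{sec:proof}

We first construct loops and the time function (Section~\ref{sec:loops}). We then give a criterion for solving \eqref{coll} (Section~\ref{sec:degree}) and a lemma that excludes most other contacts (Section~\ref{sec:other}). The hypotheses of the criterion are verified for the limit of a sequence of dangerous paths in Section~\ref{sec:limit}.

\subsection{Loops and the Time Function}\label{sec:loops}

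Let $\Pi_p$ be the tangent plane to $B_+$ at $p$. A point $x$ is \emph{above} $\Pi_p$ if $(x-p)\cdot\nu>0$. Since $\sigma p-p=-2p_ze_z$ and $B_-=B_+-2ae_z$, we have:
\begin{enumerate}
\item[(F)] If $\nu_z<0$, then $\sigma p$ is above $\Pi_p$. If $\nu_z\ge0$, no point of $B_-$ is above $\Pi_p$. In the latter case $B_-$ meets $\Pi_p$ only if $\nu_z=0$, and then only at $\sigma p$.
\end{enumerate}

In a half-plane bounded by the axis we regard $y\ge0$ as a scalar, and write
\[
p_\alpha=(a-b\cos\alpha,\ b\sin\alpha),\qquad 0\le\alpha\le\pi .
\]
A traversal at $p_\alpha$ rotates the velocities in this plane by the angle $2\alpha$. For $0<\alpha<\pi/2$, let $H_\alpha$ be the horizontal chord $[\sigma p_\alpha,p_\alpha]$.

Suppose that the segment $[P,\sigma Q]$ misses $B_+$. The convex function $p\mapsto|P-p|+|\sigma p-Q|$ then has no critical point in $B_+$, so it has a unique minimizer $p$ there. Put
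\[
t_1=|p-P|,\quad t_2=|Q-\sigma p|,\quad e_1=\frac{p-P}{t_1},\quad e_2=\frac{Q-\sigma p}{t_2}.
\]
The minimizer is characterized by
\begin{equation}\label{opt}
p\in\partial B_+,\qquad \sigma e_2-e_1=\kappa\nu\quad\text{for some }\kappa>0 .
\end{equation}
This is the rule $e_2=\sigma R_pe_1$ for a transversal traversal. The points $P$ and $\sigma Q$ lie at heights $\kappa t_1/2$ and $\kappa t_2/2$ above $\Pi_p$, and
\begin{equation}\label{foot}
\frac{t_2P+t_1\sigma Q}{t_1+t_2}-p=\frac{t_1t_2}{t_1+t_2}\,\kappa\nu .
\end{equation}

Define
\[
s(x)=\min_{p\in B_+}\big(|x-p|+|\sigma p-x|\big).
\]
This is a partial minimum of a jointly convex function, so it is convex on $\R^3$. It is also $2$-Lipschitz and $\sigma$-invariant, and $s\ge\max(\ell,2|z|)$. Let
\[
\Sh=\{x\in\overline\Omega:\ |z|\ge a,\ |y|\le b\},\qquad U=\{x\in\overline\Omega\setminus\Sh:\ y\ne0\}.
\]
We have $s=2|z|$ on $\Sh$ and on the mouths. We regard $U$ as an open subset of $\Sigma$.

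\begin{lemma}\label{lem:loop}
The function $s$ is $C^1$ on $\overline\Omega$, and $\nabla s\cdot\nu\ge0$ on $\partial B_+$. For each $P\in U$ there is a connection from $P$ to $P$, depending continuously on $P$, which we call the \emph{loop} at $P$. It lies in the half-plane of $P$, passes through a point $p_\alpha$ with $0<\alpha<\pi/2$, and satisfies
\begin{equation}\label{loop}
|v_1|=|v_2|=s,\qquad v_2-v_1=s\nabla s,\qquad |\nabla s|=2\sin\alpha .
\end{equation}
If $P$ is on a mouth, the loop is $H_\alpha$. Otherwise it consists of two sides of a triangle with base $H_\alpha$ and apex $P$. The apex is higher than the base, $\partial_ys(P)>0$, and the triangle meets $B_+\cup B_-$ only at the ends of the base.
\end{lemma}

\begin{proof}
At each $P=(z,y)\in\Omega$, the convex function $s$ is touched from above by the smooth function $|\cdot-p|+|\cdot-\sigma p|$, where $p$ is a minimizer. Hence $s$ is $C^1$ in $\Omega$, and $\nabla s=e_2-e_1$, with $Q=P$. Since $t_2^2-t_1^2=4zp_z$,
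\begin{equation}\label{tdiff}
t_2-t_1=4zp_z/s .
\end{equation}

If $P\in\Omega\setminus\Sh$, the segment $[P,\sigma P]$ misses $B_+$, so $s>2|z|$. The $y$-component of \eqref{foot} shows that $y-p_y$ is a positive multiple of $p_y$. The $z$-component of its left side is $(4z^2/s^2-1)p_z<0$, so $\nu_z<0$. Thus, for $y\neq0$, we have $p=p_\alpha$ with $0<\alpha<\pi/2$, the point $P$ is higher than $p$, and $\partial_ys>0$. Both $P$ and $\sigma p$ are above $\Pi_p$, so the triangle meets $B_+$ only at $p$. The same argument applies to $B_-$. Taking $v_i=se_i$ gives \eqref{loop}.

Let $P$ tend to $q\in\partial B_+$ from $\Omega\setminus\Sh$. Any limit of $p$ lies in $[q,\sigma q]\cap B_+=\{q\}$. Hence $e_2\to e_z$ and $e_1\to-R_qe_z$, and
\[
\nabla s\to e_z+R_qe_z .
\]
This vector is tangent to the sphere, and it equals $2e_z$ when $\nu_z=0$. On the component of $\Sh$ adjacent to $B_+$ we have $\nabla s=2e_z$, and $\nu_z\ge0$ where this component meets the sphere. Together with $\sigma$-invariance, this proves the remaining claims.
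\end{proof}

It follows from \eqref{loop} that
\begin{equation}\label{loop2}
\nabla s\cdot v_2=-\nabla s\cdot v_1=\tfrac12s|\nabla s|^2>0 .
\end{equation}

\begin{lemma}\label{lem:time}
The function $s$ is convex along every free path. The function $\Theta(x,j)=j+z/s(x)$ is continuous on $\tS$, and
\[
\Theta\circ g=\Theta+1,\qquad |\nabla\Theta|\le1/s .
\]
\end{lemma}

\begin{proof}
The function $s$ is convex on each leg. On entering $B_+$ with velocity $w$, its derivative jumps by $2|w\cdot\nu|\,\nabla s\cdot\nu\ge0$. The case of $B_-$ is symmetric.

Since $z/s=\pm\frac12$ on $\partial B_\pm$, the function $\Theta$ is continuous. Take the scalar product of $t_1e_1+t_2e_2=2p_ze_z$ with $\nabla s=e_2-e_1$, and use \eqref{tdiff}. This gives
\begin{equation}\label{ident}
\partial_zs=\frac zs\,|\nabla s|^2 .
\end{equation}
Therefore $s^2|\nabla\Theta|^2=|e_z-\frac zs\nabla s|^2=1-\frac{z^2}{s^2}|\nabla s|^2\le1$.
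\end{proof}

The time function is $t-z/s$. Along a path $X$ it equals $T(\tau)=\tau-\Theta(X(\tau))$, and
\begin{equation}\label{Tdot}
\dot T\ge 1-|\dot X|/s(X).
\end{equation}
At any contact $(\tau,k)$,
\begin{equation}\label{contact}
|T(\tau+k)-T(\tau)|\le 2r/\ell,\qquad |s(X(\tau+k))-s(X(\tau))|\le4r .
\end{equation}

By Lemma~\ref{lem:conn}, the loops over a compact subset of $U$ extend to a continuous family of connections from $P$ to all points $Q$ near $P$. We use this family, except in Section~\ref{sec:fast}.

\subsection{The Degree Argument}\label{sec:degree}

Let $r$ be small enough for Lemma~\ref{lem:dist}. Let $\ga$ be a free path and $I=[\tau_-,\tau_+]$. Suppose that a continuous family of connections is given on an open set containing all pairs $(\ga(\tau),Q)$ with $\tau\in I$ and $d(\ga(\tau),Q)\le2r$.

A \emph{state} at time $\tau$ is a pair $(Q,\lambda)$ such that
\[
d(P,Q)\le2r,\qquad\lambda\ge0,\qquad v_1-v_0=\lambda\eta_1,
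\]
where $\lambda=0$, and the right side is read as $0$, if $d(P,Q)<2r$. A state is \emph{free} if $\lambda=0$. We call $\tau$ \emph{positive} if all its states have $\lambda>0$ and $\Psi>0$, and \emph{negative} if they all have $\lambda>0$ and $\Psi<0$.

\begin{lemma}\label{lem:degree}
The equations \eqref{coll} have a solution with $\tau\in I$ in each of the following situations.
\begin{enumerate}
\item[(i)] $\tau_-$ is negative and $\tau_+$ is positive.
\item[(ii)] $\tau_-$ is negative, $\tau_+$ has only one state, that state is not free, and some time in $I$ has a state with $d(P,Q)<2r$.
\item[(iii)] $\tau_-$ is positive, $\tau_+$ is negative, and there are no free states.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the additivity and homotopy invariance of the Brouwer degree \cite{Dei85}. Identify $T_{\ga(\tau)}\tS$ with $\R^3$ by a continuous oriented orthonormal frame. Let $q_P$ be the parameterization of the ball of radius $2r$ about $P$ from Lemma~\ref{lem:dist}. For $\xi\in\R^3$ put
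\[
Q=q_P\Big(\frac{\xi}{\max(1,|\xi|)}\Big),\quad \lambda=\max(|\xi|-1,0),\quad G(\tau,\xi)=v_1-v_0-\lambda\eta_1 .
\]
The map $G$ is continuous, and its zero set $Z$ is the set of states. Since $\eta_1\cdot\xi<0$ for $|\xi|\ge1$, we have $G\cdot\xi>0$ for large $|\xi|$. So $Z$ is compact, and $G(\tau,\cdot)$ has total degree $1$.

Assume that \eqref{coll} has no solution. Then $Z\cap\{|\xi|\ge1\}$ splits into two compact sets $Z^+$ and $Z^-$, according to the sign of $\Psi$.

At a free state, the connection is $\ga|_{[\tau,\tau+1]}$. Thus each time has at most one free state. By the uniqueness in Lemma~\ref{lem:conn}, $\ga|_{[\tau',\tau'+1]}$ also belongs to the family for all nearby $\tau'$. These times have a free state exactly when
\[
\delta(\tau'):=d\big(\ga(\tau'),g^{-1}\ga(\tau'+1)\big)\le2r .
\]
Where $\delta=2r$, we have $\dot\delta=-\Psi\ne0$. In all three situations there are no free states at $\tau_\pm$. Hence the free states form a finite number $m$ of arcs, which are graphs over disjoint closed intervals in the interior of $I$. Each arc starts in $Z^+$ and ends in $Z^-$. At an interior point of an arc, $G(\tau,\cdot)$ has local degree $+1$, since $q_P$ and $Q\mapsto v_1$ preserve orientation.

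If no arc starts at time $\tau$, then near that time $Z^+$ is separated from the rest of $Z$. Let $i(\tau)$ be the degree of $G(\tau,\cdot)$ on a small neighborhood of the slice of $Z^+$. It is locally constant. Near a time at which an arc starts, the union of $Z^+$ and that arc is separated from the rest of $Z$. The degree of this union is constant, so $i$ drops by $1$. Therefore
\[
i(\tau_+)=i(\tau_-)-m .
\]
In (i) this reads $1=-m$. In (ii) the left side is $0$ or $1$, and the right side is negative. In (iii) it reads $0=1$. Each is impossible.
\end{proof}

\subsection{Control of Other Contacts}\label{sec:other}

\begin{lemma}\label{lem:other}
Let $r_n\to0$. Let $X_n$ be paths obtained from solutions of \eqref{coll}, with $\tau=0$ and bounded initial speeds. Assume that $P_n\to P\in U$ and that the connections converge to the loop at $P$. Put $c=\frac12s(P)|\nabla s(P)|^2$. Then, for large $n$ and all $t\ge0$,
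\begin{equation}\label{growth}
s(X_n(-t))\ge s(P_n)+ct/2,\qquad s(X_n(1+t))\ge s(Q_n)+ct/2 .
\end{equation}
In particular, $X_n$ escapes to infinity and satisfies (D3). Every contact $(\tau,k)\neq(0,1)$ has $\tau<0$ and $\tau+k>1$, and hence $k\ge2$.
\end{lemma}

\begin{proof}
The numbers $\lambda$ are bounded, and $\eta_1+\eta_2\to0$ in a chart at $P$. From $\Psi=0$ and \eqref{loop} we get $\eta_i\cdot\nabla s\to0$. By \eqref{loop2},
\begin{equation}\label{slopes}
\nabla s\cdot v_0,\ \nabla s\cdot v_1\to-c,\qquad \nabla s\cdot v_2,\ \nabla s\cdot v_3\to c .
\end{equation}
By convexity, $s\circ X_n$ has slope at most $-c/2$ on $(-\infty,0]$ and at least $c/2$ on $[1,\infty)$. This proves \eqref{growth}. By \eqref{contact}, it also excludes contacts with both times in one of these intervals.

On $[0,1]$, convexity gives $s\circ X_n\le\min(s(P_n),s(Q_n))+4r_n$. So, if one time of a contact lies in $[0,1]$, the other is within $16r_n/c$ of $[0,1]$. This forces $k=1$ and $|\tau|\le16r_n/c$.

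On this range, let $\delta(\tau)=d(X_n(\tau),g^{-1}X_n(\tau+1))$. Then $\delta=O(r_n)$, and by \eqref{slopes} the relative velocity of the two copies stays away from zero. By Lemma~\ref{lem:dist}, $\delta^2$ is strictly convex on each side of $0$. Since $\delta(0)=2r_n$ and $\dot\delta(0^\pm)=\pm\lambda$, we get $\delta>2r_n$ for $\tau\ne0$.
\end{proof}

\subsection{Limits of Dangerous Paths}\label{sec:limit}

A line is \emph{critical} if it is parallel to the axis at distance $b$. Such a line is tangent to both mouths. For a free path with $\ga(\tau)\in U$, we use the loop at $\ga(\tau)$ to define
\begin{equation}\label{Phi}
\Phi(\tau)=(v_2-v_1)\cdot(v_1-\dot\ga)=-s\Big(\tfrac12s|\nabla s|^2+\nabla s\cdot\dot\ga\Big).
\end{equation}
This is the limit of $\lambda\Psi$ in \eqref{flat} as $r\to0$.

\begin{lemma}\label{lem:limit}
Let $\ga$ be a free path of speed $V\ge\ell$ which comes from infinity along a line that is not critical, and which enters $B_+$ exactly $N\ge1$ times. Assume that $N=\infty$, or that
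\begin{equation}\label{selfint}
\ga(\tau_0+m)=g^m\ga(\tau_0)\quad\text{for some }\tau_0\in\R\text{ and some integer }m\ge1 .
\end{equation}
Then there is $\tau_*$ such that $\ga(\tau)\in U$ and $s(\ga(\tau))\ge V$ for all $\tau\le\tau_*$, and one of the following holds:
\begin{enumerate}
\item[(A)] $\Phi>0$ on some open interval with left endpoint $\tau_*$.
\item[(B)] $N<\infty$, $m=1$, $\tau_*=\tau_0$, and $\ga|_{[\tau_0,\tau_0+1]}$ is the loop at $\ga(\tau_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the legs by $S_0,S_1,\dots$

\emph{Step 1: the path is planar.} At a traversal, $y$ is continuous and $\dot y$ jumps by a nonnegative multiple of $y$. So, if a linear function $e\cdot y$ vanishes at some time, it either vanishes identically or is strictly monotone and unbounded in both directions. The second option is impossible, because $y$ is bounded in the future if $N=\infty$, and otherwise takes some value twice. Thus $\ga$ lies on the axis or in an open half-plane bounded by it. The scalar $y\ge0$ is convex in $\tau$. For the same reason as before, it cannot have $\dot y>0$ on $S_0$.

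Suppose $\dot y=0$ on $S_0$. The line is not critical, so $\ga$ comes from $z=+\infty$ and enters $B_+$ where $\nu_z>0$. By (F), it meets the mouths at no other time. Moreover, $S_1$ is disjoint from $S_0$, since it either rises or lies on the opposite half of the axis. This contradicts the hypothesis. Hence $\dot y<0$ on $S_0$, and $y>0$ throughout.

Let $p_i=p_{\alpha_i}$ be the point of the $i$-th traversal, and let $\theta_i\in(-\pi,\pi]$ be the angle from $e_z$ to the velocity on $S_i$. Then $\theta_i\equiv\theta_{i-1}+2\alpha_i$ modulo $2\pi$.

\emph{Step 2: all $\alpha_i$ are less than $\pi/2$.} No leg lies on a critical line, since otherwise all of them would. Suppose $\alpha_i\ge\pi/2$. By (F), the two adjacent legs meet the mouths only at this traversal. So $N=1$, and \eqref{selfint} gives a common point of $S_0$ and $S_1$ in $\Omega$. With $p_1$ and $\sigma p_1$, it forms a triangle with base angles $-\theta_0$ and $\theta_1$. Hence $2\alpha_1=\theta_1-\theta_0<\pi$, a contradiction.

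In particular, $\theta_i=\theta_{i-1}+2\alpha_i<\pi$ whenever $\theta_{i-1}\le0$.

\emph{Step 3: the first loop.} If $N=\infty$, all $\theta_i$ are negative, since otherwise $y$ would be unbounded in the future. In this case we put $\tau_1=+\infty$.

If $N<\infty$, then by \eqref{selfint} there is a first $j$ with $\theta_j\ge0$. If $\theta_j=0$, the leg $S_j$ is the loop $H_{\alpha_j}$. If $\theta_j>0$, the traversal at $p_j$ is transversal. Since $\theta_j-\theta_{j-1}<\pi$, the backward ray from $p_j$ along $S_{j-1}$ meets the forward ray from $\sigma p_j$ along $S_j$ at a point $Y$. The points $Y$, $\sigma Y$ and $\sigma p_j$ are above $\Pi_{p_j}$. So the triangle with vertices $Y,p_j,\sigma p_j$ meets the balls only at $p_j$ and $\sigma p_j$. Thus $Y$ lies on both legs, and by \eqref{opt} the path contains the loop at $Y$.

In both cases, let $[\tau_1,\tau_1']$ be the time interval of this loop, and let $L=s(\ga(\tau_1))$ be its length. By convexity of $y$, the intervals $[\tau_1,\tau_1']$ and $[\tau_0,\tau_0+m]$ are nested. The loop is a simple closed curve in $\Sigma$, so the first is contained in the second. By \eqref{loop2} and convexity, $s\circ\ga>L$ outside $[\tau_1,\tau_1']$.

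If the two intervals coincide, then $m=1$ and $L=V$. Otherwise, we apply $|\nabla\Theta|\le1/s$ on their difference and get
\[
m-1<\frac{mV-L}{L},\qquad\text{that is,}\qquad L<V .
\]

\emph{Step 4: before $\tau_1$, the path is steeper than the loops.} We claim that $\ga(\tau)\in U$ for real $\tau\le\tau_1$, and that
\begin{equation}\label{steep}
-\nabla s\cdot\dot\ga\ge\tfrac12V|\nabla s|^2,\qquad\text{hence}\qquad \Phi\ge\tfrac12s\,(V-s)|\nabla s|^2 .
\end{equation}

Consider a segment that rises from an endpoint of a chord $H_\beta$ and avoids the interiors of the balls. It has $|z|<a$ as long as $y\le b$. Therefore it avoids $\Sh$. Also, if it reaches the height of a chord $H_{\beta'}$ with $\beta'\ge\beta$, it does so at a point of $H_{\beta'}$. The first property, applied to the legs run backwards, gives $\ga(\tau)\in U$.

By continuity, it suffices to prove \eqref{steep} at a point $A=\ga(\tau)\in\Omega$ with $\tau<\tau_1$. Say $A\in S_{i-1}$, and let $\psi\in(0,\pi)$ be the angle from $e_z$ to $A-\sigma p_i$. Then $\psi>\theta_i$. This is clear if $\theta_i\le0$. Otherwise $i=j$, and it holds because $A$ is farther from $p_j$ than $Y$ on the same ray. Hence $H_{\alpha_i}$ subtends at $A$ the angle
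\[
\pi-\psi+\theta_{i-1}<\pi-2\alpha_i .
\]

Let $H_\alpha$ be the base of the loop at $A$. It subtends the angle $\pi-2\alpha$. If $\alpha\le\alpha_i$, both sides of the loop meet $H_{\alpha_i}$. Then $\pi-2\alpha<\pi-2\alpha_i$, which is absurd. So $\alpha>\alpha_i$, and the segment $[A,p_i]$ meets $H_\alpha$. Thus $\dot\ga$ lies in the angle between $v_1$ and $-v_2$, whose bisector is $-\nabla s$. Now \eqref{steep} follows from \eqref{loop2}.

\emph{Step 5: choice of $\tau_*$.} If the intervals in Step 3 coincide, we have (B). If they do not, $s\circ\ga$ decreases strictly from $\infty$ to $L<V$ on $(-\infty,\tau_1]$. We take $\tau_*$ where it equals $V$, and \eqref{steep} gives (A).

Let $N=\infty$. Then $\sum\alpha_i\le\pi/2$, so $\alpha_i\to0$ and $s\circ\ga$ decreases strictly to $\ell$. If $V>\ell$, we argue as before. If $V=\ell$, we evaluate $\Phi$ at $\sigma p_i$. There $\nabla s=2\sin\alpha_i\,(-\sin\alpha_i,\cos\alpha_i)$, so
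\[
\Phi=2s\sin\alpha_i\,\big[\ell\sin(\alpha_i+|\theta_i|)-s\sin\alpha_i\big].
\]
The legs between traversals go from $B_-$ to $B_+$ and have lengths between $\ell$ and $4a$. Hence $\theta_i\to0$ and
\[
b(\sin\alpha_i-\sin\alpha_{i+1})\le4a|\theta_i| .
\]
Also $2\alpha_{i+1}<|\theta_i|$, because $\theta_{i+1}<0$. So $|\theta_i|/\alpha_i$ stays away from zero. Since $s\to\ell$, we get $\Phi>0$ at the $i$-th traversal for large $i$. Taking $\tau_*$ to be its time gives (A).
\end{proof}

\subsection{Reduction to Three Cases}\label{sec:cases}

Let $r_n\to0$, and let $\ga_n$ be a free path of speed $V_n$, coming from infinity, which is dangerous for the radius $r_n$. To prove Theorem~\ref{thm}, it suffices to construct the required solution for infinitely many $n$. We pass to subsequences freely and often omit the index $n$.

By \eqref{Tdot} and \eqref{contact}, $V_n\ge\ell-2r_n$. Let $N_n$ be the number of times $\ga_n$ enters $B_+$. If $N_n<\infty$, then (D3) holds, so $\ga_n$ has an overlap $(\tau_n,k_n)$.

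Suppose $N_n=0$. Overlaps form an open set, so we may assume that neither point is on a mouth. The sheet number does not increase along $\ga_n$, and points at distance less than $\ell$ lie on equal or adjacent sheets. Hence $k_n=1$, there is no traversal during $[\tau_n,\tau_n+1]$, and the path goes in this time from near $\sigma q$ to near $q$, for some $q\in\partial B_+$. Such a leg can neither start on $B_+$ nor end on $B_-$. So $\ga_n$ is a whole line. In the limit it is a critical line, directed along $e_z$, with speed $2a$.

In every case, the initial line therefore meets the ball $\{|x|\le R\}$, where $R=a+b+1$. We shift time so that it enters this ball at $\tau=0$. We may assume that the initial lines converge, and that $V_n\to V\in[\ell,\infty]$.

If $V<\infty$, the legs converge one by one. So $\ga_n$ converges in $C^1_{\rm loc}$ to a free path $\ga$. If $N_n\to\infty$, which includes $N_n=\infty$, then $\ga$ enters $B_+$ infinitely often. If $N_n=N$ with $1\le N<\infty$, then $k_n\le N+1$. The times $\tau_n$ are bounded, since otherwise both points of the overlap would lie on one leg, far from the mouths. In this case $\ga$ satisfies \eqref{selfint}, with $\tau_n\to\tau_0$ and $k_n=m$.

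Let $\dot y_n$ be the $y$-component of the initial velocity. We may assume that one of the following holds.
\begin{enumerate}
\item[(I)] $V<\infty$, and the limit line is not critical.
\item[(II)] $|\dot y_n|\to\infty$.
\item[(III)] Either $V<\infty$ and the limit line is critical, or $V=\infty$ and $\dot y_n$ is bounded.
\end{enumerate}

\subsection{Conclusion of the Proof in Case (I)}

Lemma~\ref{lem:limit} applies to $\ga$. At infinity, $s\to\infty$ and $|\nabla s|\to2$. So we can fix $\tau_-<\min(0,\tau_*)$ with $\Phi(\tau_-)<0$. Let $c_0>0$ be a lower bound for $\frac12s|\nabla s|^2$ along $\ga$ on a neighborhood of $[\tau_-,\tau_*]$ that is mapped into $U$. Choose $\ep\in(0,V/2)$ so small that the convex function
\[
h(t)=\int_0^t\Big(1-\frac{V+\ep}{V-2\ep+c_0t'/2}\Big)\,dt'
\]
satisfies $h(1/2)>0$. Then choose $\tau_+>\tau_*$ in that neighborhood, with $\ga(\tau_+)\in\Omega$ and $s\circ\ga\ge V-\ep$ on $[\tau_-,\tau_+]$. We can also require $\Phi(\tau_+)>0$ under (A), and $s(\ga(\tau_+))<V$ under (B).

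We apply Lemma~\ref{lem:degree} to $\ga_n$ for large $n$. By \eqref{flat}, $\tau_-$ is negative. Under (A), $\tau_+$ is positive, and we are in situation (i).

Under (B), $|v_1-v_0|$ stays away from zero at $\tau_+$, since $|v_1|\to s<V$. The states at $\tau_+$ are therefore not free, and they correspond to the fixed points of
\[
Q\mapsto P-2r\,\frac{v_1(P,Q)-v_0}{|v_1(P,Q)-v_0|}.
\]
This map is a contraction of the ball of radius $2r$ about $P$, so there is exactly one state. The arcs $\ga_n|_{[\tau_n,\tau_n+1]}$ converge to the loop at $\ga(\tau_*)$. By Lemma~\ref{lem:conn} they belong to our family of connections, so the overlap gives a state with $d(P,Q)<2r$. We are in situation (ii).

In either case we obtain a path $X_n$. We may assume that its collision points converge, and we shift its collision time to $0$. Lemma~\ref{lem:other} applies, with $c\ge c_0$ and $s(P)\ge V-\ep$. Suppose there is a contact $(\tau,k)\ne(0,1)$. Then $t=-\tau$ and $t'=\tau+k-1$ are positive, and $t+t'\ge1$. By \eqref{Tdot}, \eqref{growth}, and \eqref{contact} for the contact $(0,1)$,
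\[
T(\tau+k)-T(\tau)\ge h(t)+h(t')-2r_n/\ell\ge2h(1/2)-2r_n/\ell .
\]
For large $n$ this contradicts \eqref{contact}. Hence $X_n$ is the required solution.

\section{The Case of Large Transverse Velocity}\label{sec:fast}

In Case (II) the collision takes place at a distance that tends to infinity, so we construct the connections directly.

\begin{lemma}\label{lem:far}
On the set where $|P_y|>b+3$ and $|P-Q|<1$, the minimizer \eqref{opt} defines a continuous family of connections, with $v_i=(t_1+t_2)e_i$.
\end{lemma}

\begin{proof}
The segment $[P,\sigma Q]$ has $|y|>b+2$. So the minimizer is unique, hence continuous, and the vector \eqref{foot} has length greater than $2$. It follows that $\kappa t_1/2>1$ and $\kappa t_2/2>1$. Thus $P$, $Q$, $\sigma P$ and $\sigma Q$ are all above $\Pi_p$.

It remains to show that $[p,P]$ and $[p,\sigma Q]$ miss $B_-$. If $\nu_z\ge0$, this follows from (F). If $\nu_z<0$, their images under $\sigma$ lie above $\Pi_p$ by (F), and so miss $B_+$.
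\end{proof}

Take $I=[-1,-1/4]$. For $\tau\in I$ we have $P=\tau v_0+O(1)$ and $|P_y|\to\infty$, so Lemma~\ref{lem:far} applies. It gives
\[
v_1=2|\tau|v_0+O(1),\qquad v_2=-2|\tau|v_0+O(1),
\]
and therefore
\begin{equation}\label{farPhi}
(v_2-v_1)\cdot(v_1-v_0)=4|\tau|(1-2|\tau|)V_n^2+O(V_n).
\end{equation}
The time $-1$ is negative and the time $-1/4$ is positive. Lemma~\ref{lem:degree}(i) gives a solution of \eqref{coll}. By \eqref{farPhi}, its collision time tends to $-1/2$. By \eqref{flat}, $v_3=-v_0+o(V_n)$. Hence $Q\cdot v_3>0$, and the outgoing ray never meets the mouths.

The path $X$ thus has one traversal. It lies in $\{|x|\le R\}$ only during an interval of length $O(1/V_n)$. At any contact, one of the two points is therefore far from the mouths. It follows that $k=1$, that $X(\tau)$ is on sheet $0$, that $X(\tau+1)$ is on sheet $1$, and that their distance is Euclidean.

For such $\tau$, the difference of the two positions is a nonconstant affine function on each side of the collision time. At the collision time its norm is $2r$, with left derivative $-\lambda$ and right derivative $\lambda$. So the norm exceeds $2r$ at all other times. This settles Case (II).

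\section{The Case of Critical Lines}\label{sec:crit}

In Case (III), an early deflection could send the ball into the wrong mouth, or make it miss both. We place the collision between the mouths instead.

\subsection{The Free Path}

\begin{lemma}\label{lem:crit}
In Case (III) we have $V\ge2a$. The first or second leg $S$ of $\ga_n$ has the following properties. Its direction tends to $e_z$, and its line tends to a critical line $\{y=be\}$, with $|e|=1$. In the limit it covers the part $|z|<a$ of that line. The distance from $ae_z$ to the line of $S$ is at least $b-o(1/V_n)$.

If $V=\infty$, then $\ga_n$ has exactly one traversal, $\dot y$ is bounded on both legs, $k_n=1$, and the traversal occurs at time $\tau_n+\frac12+o(1)$.
\end{lemma}

\begin{proof}
The case $N_n=0$ was treated in Section~\ref{sec:cases}, so assume $N_n\ge1$.

Let $V<\infty$. The limit path runs along a critical line, and each traversal reverses its direction. It has one or two traversals. Exactly one leg crosses $|z|<a$. This leg is the first or the second, and it is directed along $e_z$. The function $\Theta$ increases by $1$ on this crossing, whose length is $2a$, and is constant elsewhere. Hence \eqref{selfint} gives $m=1$ and $V\ge2a$. The distance estimate follows from the convergence of the lines.

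Let $V=\infty$. The limit line is parallel to the axis. If it is critical, then $N_n\le2$. If not, the path enters $B_+$ from $z=+\infty$ at points whose limit has $\nu_z>0$, and $N_n=1$ by (F). So there is an overlap. The path leaves every bounded set within a time $O(1/V_n)$. Hence one point of the overlap tends to infinity, and then so does the other. They lie on the first and last legs, whose directions must therefore be opposite in the limit.

For $N_n=1$, this says that the rotation angle $2\alpha$ tends to $\pi$, so the limit line is critical. It excludes $N_n=2$. Thus $N_n=k_n=1$. The two points have almost the same norm, so the traversal occurs at time $\tau_n+t$, with $t\to\frac12$.

Let $\dot y_n'$ be the value of $\dot y$ on the second leg. The overlap gives
\[
|t\dot y_n+(1-t)\dot y_n'|\le2r_n ,
\]
so $\dot y_n'$ is bounded. Let $S$ be the leg whose direction tends to $e_z$. If it is the second leg, it does not enter $B_+$, and the distance in question is at least $b$. Suppose it is the first leg, with velocity $v_0$. Since $\dot y_n'-\dot y_n=2|v_0\cdot\nu|\nu_y$ and $|\nu_y|\to1$, it meets the sphere at an angle $O(1/V_n)$. The distance is then $b-O(1/V_n^2)$.
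\end{proof}

\subsection{The Collision}

The function $s(z,be)^2-4az$ vanishes at $z=a$ and has derivative $4a$ there. So we can fix $z_1\in(0,a)$ such that
\begin{equation}\label{z1}
s(z_1,be)^2<4az_1 .
\end{equation}
The segment $\{|z|\le z_1,\ y=be\}$ is a compact subset of $U\cap\Omega$. Since $s$ is convex and even in $z$, we have $s<2a\le V$ on it.

Let $I$ be the interval of times at which $S$ has $|z|\le z_1$. For large $n$, uniformly on $I$,
\begin{equation}\label{big}
|v_1-v_0|\ge c_1V_n\quad\text{for some }c_1>0,
\end{equation}
so there are no free states. By \eqref{Phi} and \eqref{ident},
\[
\frac{(v_2-v_1)\cdot(v_1-v_0)}{V_n}=-\frac{|\nabla s|^2}{2}\Big(\frac{s^2}{V_n}+2z\Big)+o(1).
\]
This is positive at $z=-z_1$, by \eqref{z1} and $V\ge2a$. It is negative at $z=z_1$. Lemma~\ref{lem:degree}(iii) gives a solution of \eqref{coll}.

We shift its collision time to $0$ and assume that $P_n\to P$. Put $w=v_2-v_1$. By Lemma~\ref{lem:loop}, $w$ converges, and
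\begin{equation}\label{w}
\lim\, w_y\cdot e>0 .
\end{equation}

We claim that the outgoing ray $Q_n+t(v_0+w)$, $t\ge0$, misses both balls. Let $f$ be the unit vector from $ae_z$ toward the nearest point of the line of $S$. Then $f\cdot v_0=0$ and $f\to(0,e)$. By \eqref{big},
\[
f\cdot\eta_1=\frac{f\cdot v_1}{|v_1-v_0|}=O(1/V_n).
\]
Since $Q_n=P_n-2r_n\eta_1$, Lemma~\ref{lem:crit} gives
\[
\big(Q_n+t(v_0+w)-ae_z\big)\cdot f\ge b-o(1/V_n)+t\,w\cdot f .
\]
The ray cannot reach $B_+$ before a time $c_2/V_n$, with $c_2>0$ fixed. From that time on, the right side exceeds $b$, by \eqref{w}. So the ray misses $B_+$.

In the limit, the ray starts at $P$. It either has increasing $|y|$, if $V<\infty$, or has direction $e_z$, if $V=\infty$. So it also misses $B_-$ for large $n$. This proves the claim, and with it (D3).

\subsection{Absence of Other Contacts}

Suppose that, for infinitely many $n$, there is a contact $(\tau,k)\ne(0,1)$.

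Let $V<\infty$. By Lemma~\ref{lem:other}, $\tau<0$, $\tau+k>1$ and $k\ge2$. The path has at most two traversals, so $k\le3$, and we can pass to the limit. The limit of the incoming part has $|y|=b$. The limit of the outgoing ray has $|y|>b$, except at its initial point $P$. Hence $\tau+k\to1$, and both points tend to $P$ in $\Sigma$. But then $\tau\to1-k\le-1$, which contradicts \eqref{growth}.

Let $V=\infty$, and suppose first that the points of the contact stay bounded. Both times are then within $O(1/V_n)$ of $[0,1]$. So $k=1$ and $\tau\to0$. One of the points lies on the connection and tends to $P\in\Omega$. The distance is therefore Euclidean, and both points lie on legs adjacent to the collision. The argument with affine functions at the end of Section~\ref{sec:fast} excludes this.

Suppose finally that the points tend to infinity. They lie on the first leg of $\ga_n$ and on the outgoing ray. The direction of that ray tends to $e_z$, so the first leg comes from $z=+\infty$. Hence $S$ is the second leg, $k=2$, and $\tau\in[-1,0]$. Let $x_0(\cdot)$ and $x_1(\cdot)$ be the affine functions of time that extend the two legs of $\ga_n$, and put
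\[
\Delta(\tau)=x_1(\tau+1)-x_0(\tau).
\]
The contact of $X_n$ and the overlap of $\ga_n$ give
\[
|\Delta(\tau)+(\tau+1)w|\le4r_n,\qquad|\Delta(\tau_n)|\le2r_n .
\]
With the present origin of time, $\tau_n\to-\frac12$ by Lemma~\ref{lem:crit}. The $z$-component of $\dot\Delta$ is $2V_n(1+o(1))$, so $\tau-\tau_n\to0$. The $y$-component of $\dot\Delta$ is bounded, so $w_y\to0$. This contradicts \eqref{w}.

Case (III) is settled, and the proof of Theorem~\ref{thm} is complete. \qed

\appendix
\section{Regularity Properties at the Mouths}\label{app}

The metric \eqref{metric} is only Lipschitz. We prove here the two facts about it that were used above. We fix a finite atlas of $\Sigma$, Euclidean away from the mouths, and lift it to $\tS$.

\subsection{The Distance Function}

\begin{lemma}\label{lem:dist}
There is $r_1>0$ such that the following hold where $d<r_1$.
\begin{enumerate}
\item[(a)] Off the diagonal, $d$ is $C^1$. The vectors $\eta_1$ and $-\eta_2$ have unit length, and in a chart they differ from $(P-Q)/d$ by $O(d)$.
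\item[(b)] Let $x_1,x_2$ be curves in a chart whose velocities are bounded by $M$ and are $M$-Lipschitz. Then $\delta=d(x_1,x_2)$ satisfies, in the sense of distributions,
\[
(\delta^2)''\ge c\,|\dot x_1-\dot x_2|^2-C_M\,\delta,\qquad c>0 .
\]
\item[(c)] For $2r<r_1$ there are orientation preserving homeomorphisms $q_P$, depending continuously on $P$, from the closed unit ball of $T_P\tS$ onto $\{Q: d(P,Q)\le2r\}$. They satisfy $d(P,q_P(\xi))=2r|\xi|$, and $\eta_1(P,q_P(e))\cdot e<0$ for $|e|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are local, and are clear in the Euclidean chart. Near the mouth, replace $|u|$ in \eqref{metric} by $\sqrt{u^2+\ep^2}$. This gives smooth complete metrics on $\R\times S^2$, whose distances $d_\ep$ converge to $d$ locally uniformly. Their Christoffel symbols are locally bounded, uniformly in $\ep$. The warping function is convex and at least $b$, so their sectional curvatures are at most $b^{-2}$.

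The bound on the Christoffel symbols excludes short geodesic loops, and the curvature bound excludes conjugate points within distance $\pi b$. By Klingenberg's lemma \cite{CE75}, the injectivity radius is at least the smaller of $\pi b$ and half the length of the shortest geodesic loop. So $d_\ep^2$ is smooth where $d_\ep<r_1$, with $r_1$ independent of $\ep$.

Let $\zeta\colon[0,1]\to\R\times S^2$ be the geodesic from $x_1$ to $x_2$, and let $J$ be the Jacobi field along it with end values $\dot x_1$ and $\dot x_2$. The second variation formula gives, almost everywhere,
\[
\tfrac12(d_\ep^2)''\ge\int_0^1|J'|^2-\frac{d_\ep^2}{b^2}\int_0^1|J|^2-C_Md_\ep .
\]
We have $\int|J|^2\le C_M+2\int|J'|^2$. Parallel transport along $\zeta$ differs from the identity by $O(d_\ep)$, so
\[
\int_0^1|J'|^2\ge c\,|\dot x_1-\dot x_2|^2-C_Md_\ep .
\]
Decreasing $r_1$ and letting $\ep\to0$ proves (b).

Applied to coordinate lines, (b) shows that $d^2$ is locally semiconvex. A subsequence of the geodesics from $Q$ to $P$ converges to a minimizing curve $\zeta$ for $d$. Parameterize it by arclength, so that its velocity is uniformly Lipschitz. Move $P$ by a small vector $\xi$, and replace the last piece of $\zeta$, of length $|\xi|^{2/3}$, by a coordinate segment. The length changes by $\dot\zeta\cdot\xi+O(|\xi|^{4/3})$. We can do the same at $Q$ simultaneously.

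Thus $d^2$ has a supergradient at every point off the diagonal. A semiconvex function with this property is differentiable, and hence $C^1$. The vectors $\eta_1$ and $-\eta_2$ are the end velocities of $\zeta$, which proves (a).

For (c), let $\exp$ be the exponential map of a smooth auxiliary metric on $\Sigma$ that is Euclidean outside a compact set. By (a), for a unit vector $e$, the function $\rho\mapsto d(P,\exp_P\rho e)$ has derivative $1+O(\rho)$. Define $q_P(te)$, for $0\le t\le1$, as the point of this curve at distance $2rt$ from $P$. By (a) again, $\eta_1\cdot e=-1+O(r)$.
\end{proof}

\subsection{Dependence of Connections on Their Endpoints}

The next lemma rests on the standard defocusing property of dispersing billiards, see \cite{CM06}.

\begin{lemma}\label{lem:conn}
Let a connection from $P_0$ to $Q_0$ have initial velocity $w_0$. For $(P,Q)$ near $(P_0,Q_0)$ there is exactly one connection from $P$ to $Q$ with initial velocity near $w_0$. The velocities $v_1,v_2$ and the derivative $\partial_Qv_1$ are continuous in $(P,Q)$, and $\det\partial_Qv_1>0$.
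\end{lemma}

\begin{proof}
Free paths with initial data $(P,w)$ near $(P_0,w_0)$ are also transversal to the mouths. Their position $E(P,w)$ and their velocity at time $1$ are continuous.

Vary $w$, and let $J(t)$ be the variation of the position, so that $J(0)=0$. It is affine on each leg. Consider an entry into $B_+$ at $p$ with velocity $v$, and let $\delta p$ be the variation of $p$. Differentiating the traversal rule gives
\[
J^+=\sigma R_pJ^-,\qquad \dot J^+=\sigma R_p\dot J^-+O(|J^-|),
\]
\[
J^+\cdot\dot J^+=J^-\cdot\dot J^-+\frac2b\,|v\cdot\nu|\,|\delta p|^2 .
\]
The case of $B_-$ is symmetric.

The first formula says that $J$ is continuous as a vector field on $\tS$. By the second, the jump of $\dot J$ at a traversal tends to zero as the time of that traversal tends to $0$. Hence $\partial_wE$ exists and is continuous in $(P,w)$, even when an endpoint crosses a mouth.

By the third formula, $J\cdot\dot J>0$ for $t>0$ whenever $\dot J(0)\neq0$. So the linear map $\dot J(0)\mapsto J(t)$ is invertible for all $t\in(0,1]$. It preserves orientation for small $t$, and hence for $t=1$. The implicit function theorem, applied to $E(P,w)=gQ$ with $P$ as a continuous parameter, completes the proof.
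\end{proof}

\end{document}
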